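\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\B{{\mathbb B}}
\newcommand\eps{\varepsilon}
\newcommand\db{\overline{\partial}}
\newcommand\LL{\mathcal{L}}
\newcommand\Cmu{\mathcal{C}^{\sqrt{\mu}}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[On unique continuation for anti-invariant forms]{On unique continuation for anti-invariant forms on non smooth almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

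\begin{abstract}
R. Hind, C. Medori and A. Tomassini \cite{HMT} proved that, for a smooth almost complex structure $J$ on a connected manifold, a closed $J$-anti-invariant $2$-form which vanishes on an open set is zero. We determine exactly how much continuity of $J$ this requires. In dimension $4$ it holds for every continuous $J$. In each dimension $2n\geq 6$ it holds for all $J$ with $|J(x)-J(y)|^2\leq C\mu(|x-y|)$, where $\mu$ is a concave modulus, if and only if $\int_0^1 ds/\mu(s)=\infty$. In particular the critical H\"older exponent is $1/2$. In all the positive cases it suffices that the form vanish on a set of positive measure.
\end{abstract}

\maketitle

\section*{Introduction}
Let $(X,J)$ be a connected almost complex manifold of dimension $2n\geq4$. A real $2$-form $\alpha$ is {\em $J$-anti-invariant} if $\alpha(J\cdot,J\cdot)=-\alpha$. The closed forms of this kind define the subgroup $H^-_J(X)\subset H^2(X;\R)$ of T.-J. Li and W. Zhang \cite{LZ}. When $J$ is integrable they are real parts of holomorphic $2$-forms, and so they obey the identity principle. In \cite[Theorem 4.1]{HMT}, R. Hind, C. Medori and A. Tomassini extended this principle to every smooth $J$: a closed anti-invariant form which is zero on a non-empty open set is zero on $X$.

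For smooth $J$ more is now known. Closed anti-invariant forms solve a second order elliptic system \cite{HMT2}, and hence the non-trivial ones have no zeros of infinite order (see \cite[Section 2]{HT}). On compact $4$-manifolds, L. Bonthrone and W. Zhang \cite{BZ} showed that their zero sets are $J$-holomorphic curves. Furthermore, if $\omega$ is the fundamental form of a Hermitian metric, then $*\alpha=\alpha\wedge\omega^{n-2}/(n-2)!$, so that $|d{*\alpha}|\leq C|\alpha|$. Thus the theorem of Aronszajn, Krzywicki and Szarski \cite{AKS} gives unique continuation for Lipschitz $J$.

General elliptic theory goes very little further. Unique continuation fails for second order equations with H\"older coefficients of any exponent less than $1$ (see \cite{Plis}, \cite{Miller}, \cite{Mandache}), and the borderline is essentially log-Lipschitz (see \cite{Tarama}, \cite{Jeznach}). Some special equations behave better. J.-P. Rosay \cite{Rosay} proved that if $J$ is of class $\mathcal C^{1/2}$, then a $J$-holomorphic disk which is constant on an open set is constant. The exponent $1/2$ has also appeared recently for scalar conductivities \cite{cond}, after the work of C. Jeznach \cite{Jeznach}, and for the Monge-Amp\`ere equation \cite{Lu}.
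\smallskip

The aim of this paper is to find the optimal regularity of $J$ in the theorem of \cite{HMT}, in every dimension. Given a concave modulus $\mu$, we say that $J$ is of class $\Cmu$ if locally $|J(x)-J(y)|^2\leq C\mu(|x-y|)$. We show that {\em unique continuation holds for all structures of class $\Cmu$ in dimension $2n$ if and only if either $n=2$ or}
\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\mu(s)}=\infty\,.\tag{O}
\end{equation}

Section \ref{preliminaries} collects some estimates for perturbed Cauchy-Riemann equations. Section \ref{continuation} contains the positive result, Theorem \ref{main}. It says that a non-trivial closed anti-invariant form with $L^2_{loc}$ coefficients is non-zero almost everywhere, provided that $n=2$ and $J$ is continuous, or that $J$ is of class $\Cmu$ and \eqref{osgood} holds. In the second case, which includes $J\in\mathcal C^{1/2}$, there are no zeros of infinite order either. The two cases have different proofs. For $n=2$ we use that $\Lambda^{2,0}$ is a line bundle, and apply De Giorgi's method to the logarithm of a regularization of the form. In general we use a Carleman estimate whose weight solves an elliptic equation built from $J$.

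In section \ref{order} we return to dimension $4$ and exclude zeros of infinite order as soon as the modulus of continuity of $J$ is $o(|\log r|^{-1/2})$, in particular for all H\"older structures, see Theorem \ref{strong}. We do not know whether this stronger property holds for every continuous $J$ on a $4$-manifold.

Section \ref{examples} shows that Theorem \ref{main} is sharp. If $n\geq 3$ and \eqref{osgood} fails, Theorem \ref{counter} gives a structure of class $\Cmu$ on $\R^{2n}$ with a smooth closed anti-invariant form whose zero set is a half-space. This applies to every H\"older exponent less than $1/2$. By Example \ref{measurable}, in dimension $4$ continuity cannot be weakened to boundedness.

\section{Preliminaries}\label{preliminaries}
\subsection{Non smooth almost complex structures}
Manifolds are smooth, and an almost complex structure is a locally bounded measurable endomorphism $J$ of the tangent bundle with $J^2=-1$. A {\em modulus} is a continuous, concave, non-decreasing function $\mu:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Then $s/\mu(s)$ is non-decreasing. The class $\Cmu$ is defined as above in local coordinates; for $\mu(s)=s^{2a}$, $0<a\leq1/2$, it is the H\"older class $\mathcal C^a$.

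Forms have $L^2_{loc}$ coefficients, and $d$ is taken in the sense of distributions. A point $p$ is a {\em zero of infinite order} of $\alpha$ if $\int_{B(p,r)}|\alpha|^2=O(r^N)$ for every $N$. We write $J_0$ for the standard structure of $\C^n$, and for a ball $B$ we set
$$
\|f\|_B=\Big(\fint_B|f|^2\Big)^{1/2}.
$$
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$. By {\em absorption} we mean the following fact (see \cite[Lemma 6.1]{Giusti}). If $\Phi\geq0$ is bounded and $\Phi(r)\leq\frac12\Phi(R)+A(R-r)^{-m}+A'$ for $r_0\leq r<R\leq R_0$, then $\Phi(r_0)\leq C_m(A(R_0-r_0)^{-m}+A')$.

\subsection{Perturbed Cauchy-Riemann equations}
\begin{definition}
Let $\Omega\subset\C^n$ be open and $0<\eps\leq1$. A map $f\in L^2(\Omega;\C^N)$ is said to be {\em $\eps$-holomorphic} if $\partial f/\partial\bar z_j=\dv F_j$ for $j=1,\dots,n$, with $|F_j|\leq\eps|f|$ almost everywhere.
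\end{definition}
With respect to any constant complex structure, a closed $2$-form $\beta$ satisfies
\begin{equation}\label{types}
\db\beta^{2,0}=-\partial\beta^{1,1}.
\end{equation}
Let $\alpha\in L^2(\Omega)$ be closed and $J$-anti-invariant, with $\sup|J-J_0|$ small. Its $(1,1)$-part for $J_0$ is bounded by $C|J-J_0||\alpha|$. Hence its $(2,0)$-part $f$ for $J_0$ satisfies $c|\alpha|\leq|f|\leq C|\alpha|$ and is $\eps$-holomorphic for $\eps\geq C\sup|J-J_0|$. If $n=2$, then $f$ is a scalar function.

\begin{lemma}\label{harmonic}
If $f$ is $\eps$-holomorphic on a ball $B$, then $f=h+w$ on $B$, with $h$ harmonic and $\|w\|_B\leq C\eps\|f\|_B$.
\end{lemma}
\begin{proof}
Take $w=4\Delta^{-1}\sum_j\partial_{z_j}\dv(\one_BF_j)$ and use Plancherel's Theorem.
\end{proof}

Fix a smooth radial function $\phi\geq0$ of integral $1$ with compact support in the unit ball, and let $g_s$ be the convolution of $g$ with $s^{-2n}\phi(\cdot/s)$. Given a positive Lipschitz function $s(x)$, the {\em regularization of $g$ at scale $s$} is the locally Lipschitz function $\tilde g(x)=g_{s(x)}(x)$.

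\begin{lemma}\label{smoothing}
Let $f$ be $\eps$-holomorphic on $\Omega$, let $s>0$ be $\frac18$-Lipschitz, and set $a(x)=\|f\|_{B(x,s(x))}$. Then, wherever $B(x,s(x))\subset\Omega$,
\begin{equation}\label{pointwise}
|\tilde f|+s|\nabla\tilde f|\leq Ca\,,\qquad s|\db\tilde f|\leq C\eps a\,.
\end{equation}
Suppose that $U$ is open, that $U^*=\bigcup_{x\in U}B(x,4s(x))\subset\Omega$, and that $W>0$ varies by a factor at most $\Lambda$ on each of these balls. Then
\begin{equation}\label{weighted}
\int_UW\big(a^2+\eps^{-2}|f-\tilde f|^2\big)\leq C\Lambda\int_{U^*}W|f|^2 .
\end{equation}
\end{lemma}
\begin{proof}
For constant $s$, \eqref{pointwise} is immediate. The derivative of $\tilde f$ has the additional term $(\partial_sf_s)\nabla s$. Write $f=h+w$ on $B(x,s(x))$. By the mean value property $\partial_sh_s(x)=0$, so that $s|\partial_sf_s(x)|\leq C\eps a(x)$. This proves \eqref{pointwise}.

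Choose a maximal disjoint family of balls $B(x_i,s(x_i)/4)$ with $x_i\in U$. The balls $B_i=B(x_i,s(x_i))$ cover $U$, and the dilated balls $4B_i$ have bounded overlap. Writing $f=h+w$ on $4B_i$, we have $f-\tilde f=w-\tilde w$ on $B_i$. Hence $\|a\|_{B_i}+\eps^{-1}\|f-\tilde f\|_{B_i}\leq C\|f\|_{4B_i}$, and \eqref{weighted} follows by summation.
\end{proof}

\begin{lemma}\label{gap}
If $f$ is $\eps$-holomorphic on $B_r=B(0,r)$ and has a zero of infinite order at $0$, then
$$
\int_{B_{r/8}}|f|^2\leq Ce^{-c/\eps}\int_{B_r}|f|^2 .
$$
\end{lemma}
\begin{proof}
We may assume that $r=1$ and that $\eps$ is small. Let $\tau\in\Z+\frac12$, $\tau>16$, and $W=|x|^{-2\tau-2n}$. For $g$ Lipschitz with compact support in $\C^n\setminus\{0\}$ we have the classical estimate
$$
\int W|g|^2\leq C\int W|x|^2|\db g|^2 .
$$
Indeed, parametrize a complex line through $0$ by $e^{-t-i\theta}$. The operator $\partial_t+i\partial_\theta-\tau$, which we apply to $e^{\tau t}g$, is a Fourier multiplier of modulus at least $1/2$ on $\R\times S^1$. Then we integrate over all lines.

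Regularize $f$ at scale $s=|x|/\tau$, and let $\eta$ be a cutoff function supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Since $a=O(|x|^N)$ for all $N$, the estimate extends to $g=\eta\tilde f$. Lemma \ref{smoothing} applies with $\Lambda=C$ and gives
$$
\int_{B_{1/4}}W|f|^2\leq C\eps^2\tau^2\int_{B_1}W|f|^2+C\int_{B_1\setminus B_{1/6}}W|f|^2<\infty\,.
$$
Take $\tau$ comparable to $1/\eps$, with $C\eps^2\tau^2\leq1/2$. Then the left hand side is at most $C6^{2\tau}\int_{B_1}|f|^2$, while $W\geq8^{2\tau}$ on $B_{1/8}$.
\end{proof}

\section{Unique continuation of anti-invariant forms}\label{continuation}

This section is devoted to our main result.

\begin{theorem}\label{main}
Let $(X,J)$ be a connected $2n$-dimensional almost complex manifold, and let $\alpha\in L^2_{loc}$ be a closed $J$-anti-invariant $2$-form which is not identically zero. Assume one of the following:
\begin{enumerate}
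\item[i)] $n=2$ and $J$ is continuous;
\item[ii)] $J$ is of class $\Cmu$, where the modulus $\mu$ satisfies \eqref{osgood}.
\end{enumerate}
Then $\alpha\neq0$ almost everywhere. Moreover, in case {\rm ii)}, $\alpha$ has no zeros of infinite order.
\end{theorem}

\subsection{The $4$-dimensional case}\label{four}
If $J$ is continuous, every point has a coordinate ball on which $J$ is as close to $J_0$ as we wish. As $X$ is connected, case i) is a consequence of the following

\begin{prop}\label{scalar}
There is $\eps>0$ such that every $\eps$-holomorphic function $f:\B\to\C$ on the unit ball $\B\subset\C^2$ is either zero almost everywhere or non-zero almost everywhere.
\end{prop}

As in Reshetnyak's theory of quasiregular maps, we would like $\log|f|$ to solve an elliptic equation. We obtain a substitute by regularizing $f$ at the largest scale on which it is nearly constant.

\begin{proof}
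We will fix absolute constants $\theta,\delta,C_0,K,H$ in this order, and $\eps$ is small in terms of all of them. The constants $C$ do not depend on $K$ and $H$.
\smallskip

{\bf Step 1. Flat balls.} Call a ball $B\subset\B$ {\em flat} if $\|f-b\|_B\leq\delta|b|$ for some constant $b\neq0$. We claim that, for small $\theta$ and $\delta$,
\begin{equation}\label{flat}
\text{if $B(x,r)$ is flat, then every ball contained in $B(x,\theta r)$ is flat.}
\end{equation}
Write $f=h+w$ on $B=B(x,r)$. Then $\|h-b\|_B\leq2\delta|b|$, so $|h-b|+r|\nabla h|\leq C_1\delta|b|$ on $B(x,r/2)$, with $C_1\geq 1$ absolute. Let $\theta=1/(4C_1)$ and $\delta\leq1/(2C_1)$. For $y\in B(x,\theta r)$ and $\theta^2r\leq r'\leq\theta r$ we get
$$
\|f-h(y)\|_{B(y,r')}\leq(\delta/4+C\theta^{-4}\eps)|b|\leq\delta|b|/2\leq\delta|h(y)|\,.
$$
So $B(y,r')$ is flat. Repeating the argument with center $y$, we obtain all radii $r'\leq\theta r$, and \eqref{flat} follows.

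On the other hand, if $B(x,r)$ is not flat, $\lambda\leq1/2$ and $B'=B(x,r/\lambda)\subset\B$, then
\begin{equation}\label{nonflat}
\|f\|_{B(x,r)}\leq C(\lambda+\lambda^{-2}\eps)\|f\|_{B'}\,.
\end{equation}
Indeed, if $f=h+w$ on $B'$, then $\|f-h(x)\|_{B(x,r)}$ satisfies such a bound, and it is at least $\delta|h(x)|$.
\smallskip

{\bf Step 2. Regularization.} Let $K\geq4/\theta$ and $D(x)=1-|x|$. Let $\rho(x)$ be the supremum of the numbers $r\in[0,D(x)/(20K)]$ such that every ball contained in $B(x,r)$ is flat. The function $\rho$ is $1$-Lipschitz. Set $G=\{\rho>0\}$, and call $x$ {\em inner} if $\rho(x)<D(x)/(20K)$.

If $x$ is inner and $\rho(x)/\theta<r\leq D(x)$, then $B(x,r)$ is not flat, by \eqref{flat}. Iterating \eqref{nonflat} with a fixed small $\lambda$, we find $\kappa>0$ such that, for these $r$,
\begin{equation}\label{decay}
\|f\|_{B(x,r)}\leq C(r/D(x))^\kappa\|f\|_{B(x,D(x))}\,.
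\end{equation}
Hence $f=0$ almost everywhere outside $G$. The zeros of $f$ fill at most the fraction $\delta^2$ of a flat ball, so $f\neq0$ almost everywhere in $G$, by Lebesgue's density Theorem. We must therefore show that $G$ is empty or has full measure.

Let $u$ be the regularization of $f$ on $G$ at scale $\rho/8$, and let $B_x=B(x,\rho(x)/8)$. For $x\in G$ the ball $B(x,\rho(x)/2)$ is flat, with some constant $b$. If $\delta$ was chosen small enough in terms of $\phi$, then $|u-b|\leq|b|/10$ on $B_x$. Set $v=\log|u|$ on $G$. By \eqref{pointwise},
\begin{equation}\label{u}
\|f\|_{B_x}\leq C|u(x)|,\quad \sup_{B_x}|v-v(x)|\leq1,\quad \frac{|\nabla u|}{|u|}\leq\frac C\rho,\quad\frac{|\db u|}{|u|}\leq\frac{C\eps}\rho\,.
\end{equation}
Since $u$ is scalar, locally $\Delta\log u=4\sum_j\partial_{z_j}(u^{-1}\partial_{\bar z_j}u)$. Therefore
\begin{equation}\label{equation}
\Delta v=\dv E\ \text{ in }G\,,\qquad|E|\leq C\eps/\rho\,.
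\end{equation}
Put $u=0$ and $v=-\infty$ outside $G$. We have $|u|\leq C_K(\rho/D)^\kappa D^{-2}\|f\|_{\B}$, by \eqref{decay} at inner points and trivially at the others. Thus $u$ is continuous, the sets $\{v\geq k\}\subset G$ are closed in $\B$, the functions $(v-k)_+$ are locally Lipschitz on $\B$, and $v+2\log D$ is bounded above.

In order to use \eqref{equation} we need to control $1/\rho$ by $\nabla v$. We will prove that every inner point $x\in G$ satisfies
\begin{equation}\label{key}
\frac1{\rho(x)}\leq H\fint_{B(x,2K\rho(x))}\one_{\{v>v(x)\}}|\nabla v|\,.
\end{equation}

{\bf Step 3. Consequences of \eqref{key}.} Consider concentric balls $B_r\subset B_R=B(x_0,R)$ with $r<R\leq D(x_0)/10$. Assume that \eqref{key} holds at all inner points of $B_R\cap\{v>k\}$. Let $\psi$ be a convex function vanishing on $[-\infty,k]$, with left derivative $\psi'$. Integrands involving $\psi$ or $\psi'$ are understood to be $0$ where $\psi'(v)=0$.

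If $y\in B_r\cap\{v>k\}$ and $\rho(y)<(R-r)/(4K)$, then $y$ is inner and $B(y,2K\rho(y))\subset B_R$. As $\psi'$ is non-decreasing, \eqref{key} bounds $\psi'(v)^{1/2}/\rho$ at $y$ by $H$ times the maximal function of $\one_{B_R}\psi'(v)^{1/2}|\nabla v|$. By the Hardy-Littlewood Theorem,
\begin{equation}\label{hardy}
\int_{B_r}\frac{\psi'(v)}{\rho^2}\leq CH^2\int_{B_R}\psi'(v)|\nabla v|^2+\frac{16K^2}{(R-r)^2}\int_{B_r}\psi'(v)\,.
\end{equation}
Testing \eqref{equation} with $\eta^2\psi(v)$, where $\eta$ is a cutoff function, gives
$$
\int\eta^2\psi'(v)|\nabla v|^2\leq C\int|\nabla\eta|^2\frac{\psi(v)^2}{\psi'(v)}+C\eps^2\int\eta^2\frac{\psi'(v)}{\rho^2}\,.
$$
Take $\eta=1$ on $B_r$ with support in $B_{(r+R)/2}$, and estimate the last term by \eqref{hardy}. Since $\eps H$ and $\eps K$ are small, absorption yields
\begin{equation}\label{caccioppoli}
\int_{B_r}\psi'(v)|\nabla v|^2\leq\frac C{(R-r)^2}\int_{B_R}\Big(\frac{\psi(v)^2}{\psi'(v)}+\psi'(v)\Big).
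\end{equation}

We now run De Giorgi's iteration. For $l\geq1$ set $k_j=k+l(1-2^{-j})$, $r_j=r+2^{-j}(R-r)$ and $Y_j=l^{-2}\int_{B_{r_j}}(v-k_j)_+^2$. We have $\one_{\{v>k_{j+1}\}}\leq4^{j+1}l^{-2}(v-k_j)_+^2$. Hence \eqref{caccioppoli} for $\psi(v)=(v-k_{j+1})_+$ and the embedding $W^{1,2}_0\subset L^4$ give $Y_{j+1}\leq C^{j+1}(R-r)^{-2}Y_j^{3/2}$. So $Y_j\to0$ if $Y_0\leq c(R-r)^4$, and consequently
\begin{align*}
\sup_{B_r}(v-k)_+&\leq1+\frac{C}{(R-r)^2}\Big(\int_{B_R}(v-k)^2_+\Big)^{1/2}\\
&\leq1+\frac12\sup_{B_R}(v-k)_++\frac C{(R-r)^4}\int_{B_R}(v-k)_+\,.
\end{align*}
By absorption there is a constant $C_0$, independent of $K$ and $H$, such that
\begin{equation}\label{sup}
\sup_{B_{R/2}}(v-k)\leq C_0\Big(1+\fint_{B_R}(v-k)_+\Big).
\end{equation}

{\bf Step 4. Proof of \eqref{key}.} Let $x\in G$ be inner, $B'=B(x,K\rho(x))$ and $M=\sup_{B'}|u|$. By Besicovitch's Theorem, $G\cap B'$ is covered with bounded overlap by balls $B_y$, $y\in G\cap B'$. They lie in $2B'$, so \eqref{u} gives $\|f\|_{B'}\leq CM$. The ball $B(x,2\rho(x)/\theta)$ is not flat, and \eqref{nonflat} implies $|u(x)|\leq C(K^{-1}+K^2\eps)M$. We fix $K$ so large that, for small $\eps$, this gives
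\begin{equation}\label{growth}
\sup_{B(x,K\rho(x))}v\geq v(x)+2C_0+1\,.
\end{equation}

Suppose that the set $\mathcal E$ of inner points of $G$ at which \eqref{key} fails is not empty. Choose $x\in\mathcal E$ where $v+2\log D$ is within $1/2$ of its supremum over $\mathcal E$. Let $R=2K\rho(x)\leq D(x)/10$ and $k=v(x)+1$. On $B_R=B(x,R)$ we have $2\log D>2\log D(x)-1/2$, so $B_R\cap\{v>k\}$ does not meet $\mathcal E$. Therefore Step 3 applies, and \eqref{sup}, \eqref{growth} give $\fint_{B_R}(v-k)_+\geq1$. By \eqref{u}, $(v-k)_+$ vanishes on $B_x$. The Poincar\'e inequality then shows that
$$
1\leq C_K'\,\rho(x)\fint_{B_R}\one_{\{v>k\}}|\nabla v|\,,
$$
where $C'_K$ depends only on $K$. With the choice $H=C_K'$, this contradicts $x\in\mathcal E$.
\smallskip

{\bf Step 5. Conclusion.} Now Step 3 applies for every $k$. By \eqref{caccioppoli} with $\psi(v)=(v+L)_+$, the functions $(1+v/L)_+$, $L\geq1$, are bounded in $W^{1,2}_{loc}(\B)$. They converge to $\one_G$ as $L\to\infty$. Hence $\one_G\in W^{1,2}_{loc}(\B)$, and so $\one_G$ is constant almost everywhere.
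\end{proof}

\subsection{The general case}\label{general}
Assume ii). We work on a coordinate ball centered at $0$, with $J(0)=J_0$. Multiplying $\mu$ by a constant, we may suppose that $|J(x)-J(y)|^2\leq\mu(|x-y|)$. Let $f$ be the $(2,0)$-part of $\alpha$ for $J_0$, and set $t=-\log|x|$.

There are three large parameters: $A\geq1$ depends only on $n$, then $t_0$ depends on $A$, $\mu$ and the size of the ball, and $\tau_0$ is any sufficiently large number. The constants $C$ do not depend on them. Put $\eps=C\sqrt{\mu(e^{4-t_0})}$, with $C\geq1$ such that $f$ is $\eps$-holomorphic for $|x|<e^{4-t_0}$. We choose $t_0$ so that $A\eps\leq1$. Define $\tau(t)$ for $t\geq t_0-3$ by
\begin{equation}\label{ode}
\tau'=\frac\tau4+A\tau^2\mu(s)\,,\qquad s=\frac{e^{-t}}\tau\,,\qquad\tau(t_0-3)=\tau_0\,,
\end{equation}
and let $q=\tau'/\tau=\frac14+A\tau\mu(s)$. The idea of obtaining a Carleman weight from an Osgood type equation is taken from \cite{Tarama} and \cite{DSP}.

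\begin{lemma}\label{tau}
The function $\tau$ exists for all $t\geq t_0-3$, and $\liminf_{t\to\infty}\tau(t)^2\mu(e^{-t})=0$.
\end{lemma}
\begin{proof}
The decreasing function $y=1/\tau$ satisfies $y'\geq-y/4-A\mu(y)\geq-C_{A,\mu}\,\mu(y)$. By \eqref{osgood} it cannot reach $0$ in finite time.

The function $m=s/\mu(s)$ is non-increasing in $t$, and $mq=m/4+Ae^{-t}$. Since $s'=-(1+q)s$, condition \eqref{osgood} says that $\int^\infty m(1+q)\,dt=\infty$, that is, $\int^\infty m\,dt=\infty$. Suppose that $\tau^2\mu(e^{-t})\geq b>0$ for all $t$. Then $m\leq e^{-t}/\mu(e^{-t})\leq e^{-t}\tau^2/b$, so that $Y=\log\big(e^{-t}\tau^2/(bm)\big)\geq0$. We compute
$$
(mY)'\leq mY'=-m+2mq-m'=-m/2+2Ae^{-t}-m'.
$$
Integrating, we get $\int^\infty m\,dt<\infty$, a contradiction.
\end{proof}

From now on we regularize at the scale $s$ of \eqref{ode}. This is allowed, since
\begin{equation}\label{grads}
|\nabla s|=(1+q)/\tau\leq2/\tau+\sqrt{\mu(s)}
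\end{equation}
is small. Let $\Pi(x)$ be the projection onto the $(2,0)$-forms of $J(x)$. The regularized matrices satisfy
\begin{equation}\label{Jtilde}
|\tilde J-J|+|\tilde\Pi-\Pi|+s|\nabla\tilde J|+s|\nabla\tilde\Pi|\leq C\sqrt{\mu(s)}\,.
\end{equation}
We do not need $\tilde J^2=-1$. For functions we set $d^c\varphi=-d\varphi\circ\tilde J$ and $\db_{\tilde J}g=\frac12(dg+i\,dg\circ\tilde J)$, and we denote by $d^c_0$ the operator $d^c$ of $J_0$. Let $|\cdot|_*$ and $\dist$ refer to the cylindrical metric $|x|^{-2}|dx|^2$. Define
$$
\gamma=\big(dd^c_0|x|^{1/(8n-8)}\big)^{n-1},\qquad dV=dt\wedge d_0^ct\wedge\gamma\,,\qquad(\LL\varphi)\,dV=d(d^c\varphi\wedge\gamma)\,.
$$
The form $\gamma$ is closed, and it is a power of a $U(n)$-invariant conical K\"ahler form. Hence $dV=c|x|^{1/8-2n}dx$ and, as $|\tilde J-J_0|\leq\eps$, we have $\xi\wedge(-\xi\circ\tilde J)\wedge\gamma\geq c|\xi|_*^2\,dV$ for real covectors $\xi$. So $\LL$ is a uniformly elliptic operator in divergence form on the cylinder. Let $\LL_0$ be the same operator for $J_0$. The form $\omega_{FS}=-dd_0^ct$ satisfies $\omega_{FS}^n=0$, and $\gamma$ is a constant multiple of $e^{-t/8}(\omega_{FS}^{n-1}+\frac18dt\wedge d_0^ct\wedge\omega_{FS}^{n-2})$. Thus $\LL_0t=-1/8$, and a primitive $\varphi_0(t)$ of $\tau$ satisfies
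\begin{equation}\label{L0}
\LL_0\varphi_0=\tau'-\tau/8\geq\tau'/2\,.
\end{equation}

The next lemma is a version of the Carleman-H\"ormander estimate for $\db$ in one variable (see e.g. \cite[Lemma 1]{Rosay}). Its constant involves no derivatives of $\tilde J$.

\begin{lemma}\label{carleman}
Let $\varphi$ be Lipschitz with $\LL\varphi\in L^\infty$ on an open subset of $\{t>t_0-3\}$, and let $g$ be a Lipschitz vector valued function with compact support there. Then
$$
\int(\LL\varphi)\,e^{2\varphi}|g|^2\,dV\leq C\int e^{2\varphi}|\db_{\tilde J}g|_*^2\,dV .
$$
\end{lemma}
\begin{proof}
We may assume that $g$ is scalar. Let $F=e^\varphi|g|$. Where $g\neq0$, the form $\vartheta=\operatorname{Im}(dg/g)$ is closed, and $\vartheta=d^c\log F-d^c\varphi+\xi$ with $\xi=2\operatorname{Im}(\db_{\tilde J}g/g)$. For $\lambda>0$ the function $\psi=(F^2-\lambda)_+$ has compact support in $\{g\neq0\}$. By Stokes' Theorem,
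$$
0=\int d\psi\wedge\vartheta\wedge\gamma=\int\psi\,\LL\varphi\,dV+2\int_{F^2>\lambda}dF\wedge(d^cF+F\xi)\wedge\gamma\,.
$$
By ellipticity the last integrand is at least $-CF^2|\xi|_*^2\,dV$. Now let $\lambda\to0$.
\end{proof}

We cannot use $\varphi_0$ as a weight, because $\LL\varphi_0$ contains a term of size $\tau|x||\nabla\tilde J|$. We correct it as follows.

\begin{lemma}\label{weight}
For every $T>t_0$ there is a Lipschitz function $\varphi$ on $\{t_0-1\leq t\leq T+1\}$ with $\LL\varphi\in L^\infty$ and
$$
\LL\varphi\geq\tau'/4\,,\qquad|d\varphi|_*\leq C\tau\,,\qquad\varphi_0(t-\tfrac14)\leq\varphi\leq\varphi_0(t+\tfrac14)\,.
$$
\end{lemma}
\begin{proof}
Let $\ell=c_0/q$, where $c_0\leq1/16$ is a small constant depending on $n$. Then $\ell\leq1/4$. Since $0\leq s\mu'(s)\leq\mu(s)$, we have $|q'|\leq q\max(q,1)\leq4q^2$, so that $|\ell'|\leq4c_0$. Also $(\log\tau)'=c_0/\ell$. Hence $\ell$, $\tau$ and $\tau'$ vary by bounded factors on the cylindrical ball $\mathcal D_x$ of center $x$ and radius $\ell(x)$.

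By the Lax-Milgram Theorem there is $\chi\in W^{1,2}_0(\{t_0-2<t<T+2\})$ such that
$$
\LL\chi-\ell^{-2}\chi=(\LL_0-\LL)\varphi_0\,.
$$
The right hand side is the divergence, with respect to $dV$, of a field of cylindrical norm at most $C\eps\tau$. Fix $x$ with $t_0-1\leq t(x)\leq T+1$, and let
$$
\zeta=\tau^{-1}e^{t/16}\Big(1+\frac{4c_0\dist(x,\cdot)}{\ell(x)}\Big)^{-2n}.
$$
As $\ell\leq\ell(x)+4c_0\dist(x,\cdot)$, we have $|d\zeta|_*\leq(8n+2)c_0\,\zeta/\ell$. Test the equation with $\zeta^2\chi$ and fix $c_0$ small enough to absorb the terms containing $d\zeta$. We obtain
$$
\int\zeta^2\ell^{-2}\chi^2\,dV\leq C\eps^2\int\zeta^2\tau^2\,dV\leq C\eps^2\ell(x)^{2n}.
$$
So the quadratic mean of $\chi$ on $\mathcal D_x$ is at most $C\eps\tau(x)\ell(x)$.

If $y,y'\in\mathcal D_x$ and $\varrho=\dist(y,y')$, then
$$
|\tilde J(y)-\tilde J(y')|^2\leq C\tau\varrho\,\mu(s)\leq C\varrho/\ell\,,
$$
with $\tau,s,\ell$ evaluated at $x$. For $\tau\varrho\leq1$ this follows from the gradient bound in \eqref{Jtilde}. For $\tau\varrho\geq1$ it follows from \eqref{Jtilde} and $\mu(|x|\varrho)\leq\tau\varrho\,\mu(s)$. Therefore, after rescaling $\mathcal D_x$ to unit size, the leading coefficients of the equation are uniformly bounded in $\mathcal C^{1/2}$. The local $L^\infty$ estimate \cite[Theorem 8.17]{GT} gives $|\chi|\leq C\eps\tau\ell$ on $\frac12\mathcal D_x$, and the interior Schauder estimate \cite[Theorem 8.32]{GT} gives $|d\chi|_*\leq C\tau$ at $x$.

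Set $\varphi=\varphi_0+\chi$. By \eqref{L0}, $\LL\varphi=\LL_0\varphi_0+\ell^{-2}\chi\geq(\frac12-C\eps)\tau'\geq\tau'/4$. Finally, the bound on $\chi$ places $\varphi$ between $\varphi_0(t-\ell)$ and $\varphi_0(t+\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm ii)}]
Let $g=\tilde\Pi\tilde\alpha$ and $a(x)=\|f\|_{B(x,s(x))}$. Then $|g|\leq Ca$ and $|g-\tilde f|\leq C\eps a$. Fix $x$, and freeze $s=s(x)$ and the structure $J(x)$. On $B(x,s)$ the $(1,1)$-part of $\alpha$ for $J(x)$ is at most $C\sqrt{\mu(s)}\,|\alpha|$. Applying \eqref{types} to the closed form $\alpha_s$, we see that $|\db_{J(x)}(\Pi(x)\alpha_s)|\leq Cs^{-1}\sqrt{\mu(s)}\,a$ at $x$. Moreover $|\nabla\alpha_s|+|\partial_s\alpha_s|\leq Ca/s$ at $x$. Since $|x|/s=\tau$, these bounds together with \eqref{Jtilde}, \eqref{grads} and \eqref{ode} give
\begin{equation}\label{dbar}
\begin{aligned}
|\db_{\tilde J}g|_*^2+|g|^2&\leq C\big(\tau^2\mu(s)+\tau^2|\nabla s|^2+1\big)a^2\\
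&\leq C\big(\tau^2\mu(s)+1\big)a^2\leq C\big(A^{-1}+\tau_0^{-1}\big)\tau'a^2 .
\end{aligned}
\end{equation}

Let $T>t_0+5$, take $\varphi$ from Lemma \ref{weight}, and set
$$
W\,dx=\tau'e^{2\varphi}\,dV\,,\qquad I(t_1,t_2)=\int_{t_1<t<t_2}W|f|^2\,dx\,.
$$
The ball $B(x,4s(x))$ has cylindrical radius at most $8/\tau$, which is less than $\ell$ by \eqref{grads}. So $W$ varies on it by a factor at most $C$. Apply Lemma \ref{carleman} to $\eta g$, where $\eta(t)$ is a cutoff function supported in $[t_0,T]$, equal to $1$ on $[t_0+1,T-1]$, with $|\eta'|\leq2$. By \eqref{dbar} and \eqref{weighted},
$$
I(t_0+1,T-1)\leq C\big(A^{-1}+\tau_0^{-1}+\eps^2\big)\,I(t_0-1,T+1)\,.
$$
For large $A$ and $\tau_0$ the factor on the right is at most $1/2$, whence
\begin{equation}\label{three}
I(t_0+1,T-1)\leq I(t_0-1,t_0+1)+I(T-1,T+1)\,.
\end{equation}

Assume now that $0$ is a zero of infinite order. On $\{T-4<t<T+1\}$ the weight $W$ varies by a factor at most $e^{C\tau(T+1)}$, because $1\leq\tau'\leq\tau^2$ and $|d\varphi|_*\leq C\tau$. Lemma \ref{gap} on the ball of radius $e^{4-T}$ shows that, for large $T$,
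$$
I(T-1,T+1)\leq C\exp\Big(C\tau(T+1)-\frac c{\sqrt{\mu(e^{-T-1})}}\Big)\,I(T-4,T-1)\,.
$$
By Lemma \ref{tau}, there are arbitrarily large $T$ for which the factor on the right is at most $1/2$. For these, \eqref{three} gives $I(t_0+1,T-1)\leq2I(t_0-1,t_0+1)$. Let $\tau_1=\tau(t_0+1)\geq\tau_0$. By Lemma \ref{weight}, the values of $\varphi$ on $\{t\geq t_0+2\}$ exceed those on $\{t\leq t_0+1\}$ by at least $\tau_1/2$. Letting $T\to\infty$, we conclude that
$$
\int_{t>t_0+2}|f|^2\,dx\leq2\tau_1^2e^{-\tau_1}\int_{t>t_0-1}|f|^2\,dx\,.
$$
As $\tau_0$ is arbitrarily large, $\alpha=0$ on $B(0,e^{-t_0-2})$. The number $t_0$ can be chosen locally uniformly with respect to the center of the coordinates. Hence the set of zeros of infinite order is open and closed in $X$, and since $\alpha\not\equiv0$ it is empty.

It remains to show that the zero set has measure zero; compare \cite{FG} for this last step. Otherwise it has a density point, which we take as the origin. Write $f=h+w$ on $B_r=B(0,r)$. As $r\to0$ we have $\|w\|_{B_r}=o(1)\|f\|_{B_r}$, while $|h|\leq C\|f\|_{B_r}$ on $B_{r/2}$. Therefore
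$$
\|f\|_{B_{r/2}}\leq\|\one_{\{f\neq0\}}h\|_{B_{r/2}}+\|w\|_{B_{r/2}}=o(1)\|f\|_{B_r}\,.
$$
Thus $0$ is a zero of infinite order, which we have excluded.
\end{proof}

\section{Zeros of infinite order in dimension $4$}\label{order}

For $n=2$, much less than \eqref{osgood} is enough to exclude zeros of infinite order. The proof adapts Lelong's monotonicity formula to the function $u$ of section \ref{four}.

\begin{theorem}\label{strong}
Let $J$ be a continuous almost complex structure on a connected $4$-manifold $X$, and let $p\in X$ be such that $|J(x)-J(p)|^2\log|x-p|\to0$ as $x\to p$. If a closed $J$-anti-invariant form $\alpha\in L^2_{loc}$ has a zero of infinite order at $p$, then $\alpha=0$ on $X$.
\end{theorem}
\begin{proof}
Assume that $\alpha\not\equiv0$. We use the notation of section \ref{four}, with $p=0$ and $J(0)=J_0$. Constants may now depend on $\alpha$, $J$, $K$ and $H$, and $d^c$ refers to $J_0$. By Theorem \ref{main}, $G$ has full measure. If all small balls centered at $0$ were flat, we would have $\|f\|_{B(0,r/2)}\geq c\|f\|_{B(0,r)}>0$ for small $r$, and the order would be finite. So $\rho(x)\leq|x|$. We work in a small ball around $0$, in which all points are inner and $U=-v\geq1$.

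{\bf Claim.} Near $0$, $v\in W^{1,5/4}$ and $1/\rho\in L^{5/4}$.

Let $0<\beta\leq1$ and $U_L=\min(U,L)$. The function $\psi(v)=(U^{-\beta}-L^{-\beta})_+$ is convex for $v\leq-1$, and \eqref{caccioppoli} gives, for any concentric balls,
$$
\int_{B_r}U_L^{-1-\beta}|\nabla U_L|^2\leq\frac{C_\beta}{(R-r)^2}\int_{B_R}U_L^{1-\beta}.
$$
We argue as in Moser's proof of the weak Harnack inequality. For $\beta=1$ we see that $\log U_L$ is bounded in $BMO$. As $U<\infty$ almost everywhere, some positive power of $U$ is locally integrable, by the John-Nirenberg Theorem. For $\beta<1$, the Sobolev inequality shows that $U^{1-\beta}\in L^1_{loc}$ implies $U^{2-2\beta}\in L^1_{loc}$. Hence $U^{11/6}\in L^1_{loc}$. Taking $\beta=1/10$ and using
$$
\int|\nabla U_L|^{5/4}\leq\Big(\int U_L^{-11/10}|\nabla U_L|^2\Big)^{5/8}\Big(\int U_L^{11/6}\Big)^{3/8},
$$
we get $v\in W^{1,5/4}$. From now on let $B_r=B(0,r)$. By \eqref{key}, $\rho\leq|x|$ and the Hardy-Littlewood Theorem,
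\begin{equation}\label{Lp}
\int_{B_r}\rho^{-5/4}\leq C\int_{B_{3Kr}}|\nabla v|^{5/4},
\end{equation}
which proves the claim.
\smallskip

Choose a positive non-decreasing function $\eps(r)\geq\sup_{B_{2r}}|J-J_0|$ with $\eps(r)^2\log r\to0$ as $r\to0$. The form $\vartheta=\operatorname{Im}(du/u)$ is closed in $G$ and $|\vartheta|\leq C/\rho$. By \eqref{pointwise} and \eqref{u},
$$
\vartheta=d^cv+\xi\,,\qquad|\xi|\leq C\eps(r)/\rho\ \text{ on }B_r\,.
$$
By the claim, $S=d\vartheta$ is a well defined closed current near $0$. It is the limit as $L\to\infty$ of
$$
S_L=d\big((1+v/L)_+\vartheta\big)=L^{-1}\one_{\{v>-L\}}\,dv\wedge\vartheta\,.
$$
Let $\nu_L$ and $\nu_L'$ be the measures with densities $L^{-1}\one_{\{v>-L\}}|\nabla v|^2$ and $L^{-1}\one_{\{v>-L\}}\rho^{-2}$, and let $\omega_0=dd^c|x|^2$. If $\gamma$ is a continuous non-negative $(1,1)$-form, the Cauchy-Schwarz inequality gives $dv\wedge\vartheta\wedge\gamma\geq\frac12dv\wedge d^cv\wedge\gamma-C|\xi|^2|\gamma|\,dx$. Hence, on $B_r$,
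$$
|S_L|\leq C\nu'_L\,,\quad S_L\wedge\gamma\geq-C\eps(r)^2|\gamma|\,\nu_L'\,,\quad S_L\wedge\omega_0\geq c\,\nu_L-C\eps(r)^2\nu_L'\,.
$$
Furthermore, \eqref{hardy} says that $\nu_L'(B(y,r))\leq C\nu_L(B(y,R))+CL^{-1}(R-r)^{-2}$, and for a cutoff function $\eta$ we have $\int\eta\,S_L\wedge\omega_0\leq C\int|\nabla\eta||\vartheta|$. By absorption, $\nu_L$ and $\nu_L'$ have uniformly bounded mass near $0$. Along a subsequence they converge to measures $\nu$ and $\nu'$, with $\nu'\leq C\nu$ on closed balls and hence on all Borel sets. It follows that, near $0$, $S$ has measure coefficients, $\sigma=S\wedge\omega_0\geq c\,\nu'\geq0$, and $S\wedge\gamma\geq-C\eps(r)^2|\gamma|\,\sigma$ on $B_r$.

Set $\Theta(r)=r^{-2}\sigma(B_r)$. The Lelong-Jensen formula, which uses only $dS=0$, gives
$$
\Theta(r)-\Theta(r/2)=\int_{B_r\setminus B_{r/2}}S\wedge dd^c\log|x|^2\geq-C\eps(r)^2\,\Theta(r)\,.
$$
Since $\eps(2^{-j})^2=o(1/j)$, we obtain $\Theta(r)\leq C|\log r|^{1/4}$.

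Next, $dd^cv\wedge\omega_0=\sigma-d(\xi\wedge\omega_0)$, that is, $\Delta v=c\,\sigma+\dv E'$ in a full neighborhood of $0$, with $|E'|\leq C|\xi|$. Let $\Phi(v,r)=r(\fint_{B_r}|\nabla v|^{5/4})^{4/5}$ and $B'=B_{r/(3K)}$. Let $P$ be the Newtonian potential of $c\one_{B'}\sigma+\dv(\one_{B'}E')$. Young's inequality (note that $5/4<4/3$), the Calder\'on-Zygmund inequality and \eqref{Lp} give $\Phi(P,r)\leq C\Theta(r)+C\eps(r)\Phi(v,r)$. As $v-P$ is harmonic in $B'$, for small $\lambda$ we get
$$
\Phi(v,\lambda r)\leq\big(C\lambda+C_\lambda\eps(r)\big)\Phi(v,r)+C_\lambda\Theta(r)\,.
$$
Fixing $\lambda$ small and iterating, $\Phi(v,r)\leq C|\log r|^{1/4}$. By the Poincar\'e inequality on dyadic balls,
$$
\fint_{B_r}v\geq-C|\log r|^{5/4}.
$$
On the other hand, on $B_r$ the function $|u|$ is bounded by $C$ times the maximal function of $\one_{B_{2r}}f$. So Jensen's inequality and repeated use of Lemma \ref{gap}, with $\eps(8^{-j})\leq j^{-1/2}$, give
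$$
\fint_{B_r}v\leq C+\log\|f\|_{B_{2r}}\leq C-c|\log r|^{3/2}.
$$
For small $r$ the two bounds are incompatible.
\end{proof}

\section{Anti-invariant forms vanishing on an open set}\label{examples}

We now show that the hypotheses of Theorem \ref{main} cannot be relaxed. The method of passing through solutions of higher and higher frequency goes back to Pli\'s \cite{Plis}. Letting them alternate between the two components of a map to $\C^2$ is the device of Rosay \cite[Section 3]{Rosay}, who used it to produce a zero of infinite order; see also \cite{CP}.

\begin{theorem}\label{counter}
Let $n\geq3$ and let $\mu$ be a modulus with $\int_0^1ds/\mu(s)<\infty$. Then there exist an almost complex structure $J$ of class $\Cmu$ on $\R^{2n}$ and a smooth closed $J$-anti-invariant form whose zero set is a closed half-space.
\end{theorem}
\begin{proof}
Take $k_1$ large and define
$$
\eps_j=\sqrt{\mu(1/k_j)}\,,\qquad k_{j+1}=(1+\eps_j)k_j\,,\qquad l_j=\frac1{k_{j+1}-k_j}=\frac1{\eps_jk_j}\,.
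$$
Then $k_j\to\infty$, and the $\eps_j$ are small and tend to $0$. Since $1/k_j-1/k_{j+1}\geq\eps_j/(2k_j)$, we have $l_j\leq2\int_{1/k_{j+1}}^{1/k_j}ds/\mu(s)$. So the numbers $x_j=-\sum_{i\geq j}l_i$ are finite and increase to $0$.

Write $z=x+iy$. Let $\mathbf e_j\in\C^2$ be $(1,0)$ for $j$ odd and $(0,1)$ for $j$ even. Set $u_j(z)=c_je^{-k_jz}\mathbf e_j$, where the constants $c_j>0$ are chosen so that $|u_j|$ and $|u_{j+1}|$ have the same value $m_j$ on the line $x=x_j$. Then $m_{j+1}\leq m_j/e$, and on the strip $\Sigma_j=\{x_j\leq x\leq x_{j+1}\}$ we have $|u_j|/e\leq|u_{j+1}|\leq|u_j|\leq m_j$. Fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and let $\chi_j=\chi((x-x_j)/l_j)$. Define $u=(u^1,u^2):\C\to\C^2$ by
$$
u=u_1\ \text{ for }x\leq x_1,\qquad u=(1-\chi_j)u_j+\chi_ju_{j+1}\ \text{ on }\Sigma_j,\qquad u=0\ \text{ for }x\geq0\,.
$$
On $\Sigma_j$ we have $|\nabla^Nu|\leq C_Nk_j^N|u_j|$. As $k_j^Nm_j\to0$ for every $N$, the map $u$ is smooth. Since $u_j$ and $u_{j+1}$ are holomorphic and orthogonal, and $\eps_j$ is small,
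$$
|u_z|\geq ck_j|u_j|\,,\qquad|u_{\bar z}|+k_j^{-1}|\nabla u_{\bar z}|\leq C\eps_jk_j|u_j|\qquad\text{on }\Sigma_j\,.
$$

Denote by a dot the complex bilinear product of $\C^2$. Define a real linear endomorphism $P(z)$ of $\C^2$ by $P=\mathrm{Id}$ for $x\geq0$ and
$$
P\xi=\xi+\frac{u_z\cdot\bar\xi}{|u_z|^2}\,u_{\bar z}\qquad\text{for }x<0\,.
$$
On $\Sigma_j$ we have $|P-\mathrm{Id}|+k_j^{-1}|\nabla P|\leq C\eps_j$. So $P$ is invertible, and for $z,z'\in\Sigma_j$ the concavity of $\mu$ gives
$$
|P(z)-P(z')|^2\leq C\mu(1/k_j)\min(1,k_j|z-z'|)\leq C\mu(|z-z'|)\,.
$$
Since $P=\mathrm{Id}$ outside the open strips, the last bound holds for all $z,z'\in\C$. Moreover $Pu_z=u_x$ and $P(iu_z)=u_y$. Therefore $I=P\circ i\circ P^{-1}$ satisfies $I^2=-1$ and $du\circ i=I\circ du$.

Let $I^*$ be the transpose of $I$ for the non-degenerate pairing $\langle\xi,w\rangle=\operatorname{Re}(\xi\cdot w)$. On $\C_z\times\C^2_w\times\C^{n-3}$ set
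$$
J=i\oplus I^*(z)\oplus i\,,\qquad\alpha=\operatorname{Re}\,(du^1\wedge dw_1+du^2\wedge dw_2)\,.
$$
Then $J$ is of class $\Cmu$, and $\alpha$ is smooth, closed and vanishes exactly on $\{x\geq0\}$. The form $\alpha$ only pairs vectors $V$ of the first factor with vectors $W$ of the second, and
$$
\alpha(JV,JW)=\langle I\,du(V),I^*W\rangle=-\langle du(V),W\rangle=-\alpha(V,W)\,.
$$
Hence $\alpha$ is $J$-anti-invariant.
\end{proof}

Combining Theorems \ref{main} and \ref{counter}, we have the following

\begin{cor}
Let $n\geq2$ and let $\mu$ be a modulus. Closed anti-invariant forms satisfy unique continuation from open sets, for all structures of class $\Cmu$ on connected $2n$-manifolds, if and only if $n=2$ or \eqref{osgood} holds. The same is true for unique continuation from sets of positive measure. In particular, for $n\geq3$ both properties hold in the H\"older class $\mathcal C^a$ exactly when $a\geq1/2$.
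\end{cor}

\begin{ex}\label{measurable}
{\rm In dimension $4$, unique continuation fails for bounded measurable $J$. Indeed, K. Miller \cite{Miller} constructed on a domain $\Omega\subset\R^3$ a uniformly elliptic, H\"older continuous, symmetric matrix $M$ and a non-constant smooth solution of $\dv(M\nabla u)=0$ which vanishes on an open set. On $\R\times\Omega$ the form
$$
\alpha=dx_0\wedge du+\iota_{M\nabla u}(dx_1\wedge dx_2\wedge dx_3)
$$
is closed, non-trivial and zero on an open set. Since $\alpha\wedge\alpha=2(M\nabla u\cdot\nabla u)\,dx\geq c|\alpha|^2dx$, the values of $\alpha/|\alpha|$ lie in a compact set of non-degenerate forms. So, where $\alpha\neq0$, there is a measurable frame, bounded with bounded inverse, in which $\alpha=|\alpha|\operatorname{Re}(dz_1\wedge dz_2)$. Let $J$ be standard in this frame, and $J=J_0$ where $\alpha=0$. Then $\alpha$ is $J$-anti-invariant.

The same form is self-dual for the H\"older metric $dx_0^2+(\det M)M^{-1}$. Thus Theorem \ref{main} i), unlike the smooth $4$-dimensional case in \cite{HMT}, is not a general property of closed self-dual forms.}
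\end{ex}

\end{document}
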